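\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\centerline{\bf NECESSARY AND SUFFICIENT CONDITIONS FOR LARGE DEVIATIONS}
\centerline{\bf OF $U$-STATISTICS, AND BAHADUR EFFICIENCY}

\vspace{20pt}

{\footnotesize
We determine which $U$-statistics, of any degree, have exponentially small
large deviation probabilities, and which satisfy the large deviation principle
jointly with the empirical measure. For degree two both criteria are
conditions on mixed $L^p(L^q)$ norms of the kernel. Whenever the decay is
exponential, its rate at small levels is given by one formula, for every rank
of degeneracy and with no further assumption. Cram\'er's condition turns out
to be neither necessary nor sufficient for the large deviation principle.
The results extend to Kolmogorov-type suprema of unbounded and degenerate
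families, and give their local Bahadur efficiency.}

\vspace{15pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Consider independent observations $X_0,X_1,X_2,\dots$ with a common law $P$ on
a Polish space $S$. A symmetric Borel kernel $h$ of degree $m$ defines the
$U$-statistic
$$
U_n={n\choose m}^{-1}\sum_{1\le i_1<\dots<i_m\le n}h(X_{i_1},\dots,X_{i_m}).
$$
Write $P_n$ for the empirical measure of $X_1,\dots,X_n$ and $K(Q)$ for the
Kullback-Leibler information of a law $Q$ with respect to $P$. For $m=1$ the
large deviations of $U_n$ are completely understood, see \cite{BKR,DZ}.

{\bf Theorem 1.1.} \, {\it Let $m=1$, $Eh=0$ and $h\ne0$. The probability
$\PP(|U_n|>a)$ is exponentially small for some, and then for every, $a>0$ if and
only if Cram\'er's condition holds: $Ee^{c|h|}<\infty$ for some $c>0$. In this
case $\lim_n n^{-1}\ln\PP(U_n>a)\sim-a^2/(2Eh^2)$ as $a\to0$.}

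For $m\ge2$ the standard result is the following large deviation principle
(LDP). It grew out of \cite{Arc,EL,SW}; for this form see \cite{ES} and
\cite[Lemma 3.7]{LW}.

{\bf Theorem 1.2.} \, {\it If $Ee^{c|h|}<\infty$ for all $c>0$, then
$(P_n,U_n)$ satisfies the LDP with a good rate function, equal to $K(Q)$ at the
points $(Q,\int h\,dQ^m)$ and infinite elsewhere.}

For $m=1$ this assumption cannot be relaxed, cf.\ Schied \cite{Sch}. For
$m\ge2$ weaker sufficient conditions are known for kernels of special
structure: those with a suitable series expansion \cite{E04}, and those
dominated by a product \cite{BDM}. Some heavy-tailed kernels, for which the
decay is slower than exponential, are treated in \cite{Bak}. Necessary and
sufficient conditions are available for the strong law \cite{LZ} and for the
law of the iterated logarithm \cite{GKLZ}. We know of none for large deviations.

To compute a Bahadur slope one also needs the rate explicitly at small levels.
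Nikitin and Ponikarov \cite{NP} found it for bounded kernels of rank one and
two. Nikitin \cite{Nik} treated Kolmogorov-type suprema of bounded
non-degenerate families. Efficiency calculations continue to rest on these
theorems, see \cite{Surv,BG}, although many test statistics lie outside their
scope. For example, the distance covariance of independent exponential
variables is a degenerate $U$-statistic whose kernel has no exponential moment.

The aim of this paper is to obtain the full analogue of Theorem 1.1 for every
degree and rank, and to replace the assumption of Theorem 1.2 by a necessary and
sufficient one. Both answers depend on one quantity, the influence of a single
observation on $U_n$. The last two sections contain applications to tests.

\section{Auxiliary notions and formulation of results}

To include Kolmogorov-type statistics we let $h=(h_t)_{t\in T}$ be a countable
family of symmetric kernels of degree $m$. Then $U_n=(U_n(t))_{t\in T}$, and we put
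$$D_n=\sup_t U_n(t).$$
Two-sided statistics are obtained by adding the kernels $-h_t$ to the family.
For $z=(z_t)$ we write $|z|=\sup_t|z_t|$, and $\|Y\|_p=(E|Y|^p)^{1/p}$. Also
$[n]=\{1,\dots,n\}$ and
$\la g,u_1\otimes\dots\otimes u_k\ra=\int g(x)\prod_i u_i(x_i)\,dP^k(x)$.
For a density $f$ with respect to $P$ we abbreviate $K(f\,dP)$ to $K(f)$.

We call the family {\it regular} if each $h_t$ is integrable and, for each
$\eta>0$, the set $T$ splits into finitely many parts $T_b$ with
$E\sup_{t,t'\in T_b}|h_t-h_{t'}|\le\eta$. This bracketing condition plays the
role of monotonicity in parameter in \cite{Nik}. It holds for $U$-empirical
distribution functions and their differences.

Following \cite{NoP}, we call the family {\it Euclidean} if there are constants
$A_0,v$ and a function $H\ge|h|$ with the following property. For each
$\eta\in(0,1]$ and each probability $Q$ on $S^m$ with $\int H\,dQ<\infty$, the
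family has an $\eta\int H\,dQ$-net in $L^1(Q)$ of at most $A_0\eta^{-v}$ members.
We require in addition that $\ln(1+\|H\|_p)=o(p)$.

For a finite set $A$ of indices and $i\notin A$ put
$$
Z(A)=\sum_{I\subset A,\ |I|=m}h(X_I),\qquad
W(i,A)=\sum_{J\subset A,\ |J|=m-1}h(X_i,X_J).
$$
Thus $W(i,A)=Z(A\cup\{i\})-Z(A)$. The {\it influence of one observation} is
$$
\delta_n=n^{-m}\,\|W(0,[n])\|_n .
$$
We shall use the two conditions
$$
{\rm (C1)}\quad\limsup_{n\to\infty}\delta_n<\infty,\qquad\qquad
{\rm (C2)}\quad\lim_{n\to\infty}\delta_n=0 .
$$
For a single kernel of degree one they say that $Ee^{c|h|}<\infty$ for some
$c>0$ and for all $c>0$, respectively.

{\bf Theorem 2.1.} \, {\it For a regular centred family the following are
equivalent:

{\rm (i)} $\limsup_n n^{-1}\ln\PP(|U_n|>a)<0$ for some $a>0$;

{\rm (ii)} the same holds for every $a>0$;

{\rm (iii)} condition {\rm (C1)}.

\noindent They imply $\|h\|_p=O(p^m)$ as $p\to\infty$.}

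In particular, under (C1) every Vapnik-Chervonenkis subgraph family is Euclidean
with $H=|h|$, see \cite{NoP}. A single kernel is then both regular and
Euclidean.

Let $h_t^{(k)}(x_1,\dots,x_k)=Eh_t(x_1,\dots,x_k,X_{k+1},\dots,X_m)$. The
{\it rank} $r$ of a non-zero centred family is the least $k$ for which some
$h_t^{(k)}$ does not vanish almost everywhere. Put
$$
\lambda=\sup\{\la h_t^{(r)},u^{\otimes r}\ra:\ t\in T,\ u\ \mbox{bounded},\
\|u\|_2\le1\}.
$$
For $r=1$, $\lambda^2$ is the supremum of the variance function
$E(h_t^{(1)})^2$. For $r=2$, $\lambda$ is the supremum of the spectra of the
operators with kernels $h_t^{(2)}$. Denote by $\underline I(a)$ and
$\overline I(a)$ the lower and upper limits of $-n^{-1}\ln\PP(D_n>a)$.

{\bf Theorem 2.2.} \, {\it Let a regular centred family of rank $r$ satisfy
{\rm (C1)}. Suppose that it is Euclidean, or that $r=1$, or that {\rm (C2)}
holds. Then $\lambda<\infty$ and
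\begin{equation}\label{local}
\lim_{a\downarrow0}\frac{\underline I(a)}{a^{2/r}}
=\lim_{a\downarrow0}\frac{\overline I(a)}{a^{2/r}}
=\frac12\left[{m\choose r}\lambda\right]^{-2/r}.
\end{equation}
For $\lambda=0$ the right-hand side is read as $+\infty$.}

So {\it every} non-zero centred kernel obeys a dichotomy. Either
$\PP(|U_n|>a)$ is exponentially small for no $a$, or (\ref{local}) holds. For
bounded kernels and $r\le2$, and for bounded families and $r=1$, formula
(\ref{local}) gives the leading terms found in \cite{NP} and \cite{Nik}. Rates
of the same form occur for moderate deviations, under exponential moment
assumptions, in \cite{ES03}.

We turn to arbitrary levels. Laws on $S$ carry the weak topology.

{\bf Theorem 2.3.} \, {\it {\rm (a)} Let a regular family satisfy {\rm (C2)}.
If the observations have a law $Q$ with $K(Q)<\infty$, then
$|U_n-\Theta(Q)|\to0$ in probability for a non-random $\Theta(Q)$, and
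$\Theta_t(Q)=\int h_t\,dQ^m$ whenever $h_t\in L^1(Q^m)$. Under $P$ the pair
$(P_n,D_n)$ satisfies the LDP with the good rate function
$$
J(Q,z)=\begin{cases}K(Q),& K(Q)<\infty\ \mbox{and}\ z=\sup_t\Theta_t(Q),\\
+\infty,&\mbox{otherwise.}\end{cases}
$$

{\rm (b)} Conversely, let $h$ be a single kernel. Suppose that $(P_n,U_n)$
satisfies the LDP with a good rate function $J$ such that $J(Q,\cdot)$ is finite
at no more than one point for each $Q$. Then {\rm (C2)} holds.}

Under (C2), therefore, $\underline I(a)=\overline I(a)=
\inf\{K(Q):\sup_t\Theta_t(Q)\ge a\}$ at each point of continuity of this
monotone function.

The conditions can be checked from the kernel itself. Let
$\|h\|_{p_1,\dots,p_m}$ be the mixed norm of $|h|$: we take the $L^{p_m}$ norm
in $x_m$ first and the $L^{p_1}$ norm in $x_1$ last. With integer exponents, put
$$
\kappa_n=\max_{n\ge p_2\ge\dots\ge p_m\ge1}
\frac{\|h\|_{n,p_2,\dots,p_m}}{n\,p_2\cdots p_m}.
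$$

{\bf Theorem 2.4.} \, {\it For every family $\delta_n\le C_m\kappa_n$. For a
single kernel of degree two also $\kappa_n\le24e\,\delta_n$. Hence for such a
kernel {\rm (C1)} and {\rm (C2)} hold if and only if
$$
\max_{1\le q\le p}\ \frac1{pq}\,
\Big\|\,\|h(x,y)\|_{L^q(P(dy))}\Big\|_{L^p(P(dx))}
$$
stays bounded, respectively tends to zero, as $p\to\infty$.}

Since $\kappa_n\le\|h\|_n/n$, Cram\'er's condition implies (C1), and Theorem 1.2
is a special case of our results. So is the LDP for kernels with
$|h|\le\prod_i\psi(x_i)$, where $\psi$ has all exponential moments \cite{BDM}.
If $m=2$ and the law of $h(x,X_1)$ does not depend on $x$, then (C2) says that
$E\exp(c|h|^{1/2})<\infty$ for all $c$. Cram\'er's condition is thus not
necessary for the LDP. For $m\ge3$ we prove only the sufficiency of the mixed
norm conditions; the exact criteria are those in terms of $\delta_n$.

In contrast with the case $m=1$, Cram\'er's condition is not sufficient either.
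This is why (\ref{local}) is stated with upper and lower limits.

{\bf Theorem 2.5.} \, {\it There is a centred kernel of degree two with
$Ee^{|h|/2}<\infty$ for which $\underline I(a)\le2$ and $\overline I(a)\ge3$ for
all $a\in[1,2)$. The sequence $U_n$ satisfies no LDP with speed $n$.}

Below, $C$ denotes constants that depend only on $m$, and $C_h$ constants that
may also depend on the family and on $P$.

\section{Lower bound.}

Let $K(Q)<\infty$, and let $E_n$ be events determined by $X_1,\dots,X_n$. The
law of large numbers for the log-likelihood ratio gives the standard inequality
\begin{equation}\label{change}
\PP(E_n)\ge e^{-n(K(Q)+\eta)}\,\big(Q^n(E_n)-o(1)\big),\qquad\eta>0 .
\end{equation}
For a family of integrable kernels put
$$
\Phi(L)=\sup\{\la h_t,f^{\otimes m}\ra:\ t\in T,\ f\ \mbox{a bounded density},\
K(f)\le L\}.
$$
By (\ref{change}) and the law of large numbers for $U$-statistics,
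\begin{equation}\label{lower}
a<\Phi(L)\quad\Longrightarrow\quad\overline I(a)\le L .
\end{equation}

Next we prove the necessity of our conditions. Let $A,B_1,\dots,B_{m+1}$ be
disjoint. No set of $m$ indices meets all the $B_l$, and so
\begin{equation}\label{diff}
\sum_{F\subset[m+1]}(-1)^{|F|}\,Z\Big(A\cup\bigcup_{l\in F}B_l\Big)=0 .
\end{equation}
The same identity holds for $W(0,\cdot)$ with $m$ sets $B_l$. Put
$$w(N,p)=\max_{k\le N}\|W(0,[k])\|_p .$$
Taking $|A|\le p$ and $|B_l|=p$ in the identity for $W$, we get
\begin{equation}\label{w1}
w(p,p)\le Cp^m\sup_{n\ge p}\delta_n .
\end{equation}
For $k\ge N\ge m$ the sum $W(0,[k])$ is ${k\choose m-1}/{N\choose m-1}$ times the
average of $W(0,A)$ over the $N$-subsets of $[k]$. Hence for all $k$
\begin{equation}\label{w2}
w(k,p)\le C(1+k/N)^{m-1}w(N,p),\qquad N\ge m .
\end{equation}

{\bf Lemma 3.1.} \, {\it Statement {\rm (i)} of Theorem 2.1 implies that
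$\|Z([k])\|_p\le C_hp^m$ for all large $p$ and all $k\le2p$. In particular
{\rm (C1)} holds and $\|h\|_p=O(p^m)$. No integrability is assumed here.}

{\it Proof.} Suppose that $\PP(|U_N|>a)\le e^{-cN}$ for large $N$. Apply
(\ref{diff}) with $A=[k]$ and $|B_l|=jp$, where $j\ge2$. It expresses $Z([k])$
through samples of sizes between $jp$ and $(m+2)jp$. Therefore
$$\PP\big(|Z([k])|>Ca(jp)^m\big)\le2^{m+1}e^{-cjp}.$$
Splitting $Z([k])$ according to these levels gives
$$\|Z([k])\|_p\le Cap^m\Big(1+\sum_{j\ge2}(j+1)^me^{-cj}\Big).$$
Finally, $W(0,[n])$ has the law of $Z([n+1])-Z([n])$, and
$h(X_1,\dots,X_m)=Z([m])$. \hfill$\square$

{\it Proof of Theorem 2.3(b).} Fix $L,\eta>0$ and let $d$ be the bounded
Lipschitz metric. The set $\{J\le L\}$ is compact and is the graph of a
function. Hence it has an open neighbourhood $V$, bounded in $z$, with the
following property: if $(Q,z),(Q',z')\in V$ and $d(Q,Q')$ is small enough, then
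$|z-z'|\le\eta$. The upper bound of the LDP gives
$\PP((P_n,U_n)\notin V)\le e^{-Ln+o(n)}$. Thus (i) holds. Moreover
$d(P_n,P_{n+1})\le2/n$ and $L$ is arbitrary, so
$$\PP(|U_{n+1}-U_n|>\eta)^{1/n}\to0 .$$
By Lemma 3.1 the norms $\|U_n\|_{2n}$ and $\|U_{n+1}\|_{2n}$ are bounded. The
Cauchy-Schwarz inequality now gives $\|U_{n+1}-U_n\|_n\le\eta+o(1)$. Since
$$
W(n+1,[n])={n+1\choose m}(U_{n+1}-U_n)+{n\choose m-1}U_n ,
$$
we obtain $\delta_n\to0$. \hfill$\square$

{\it Proof of the second inequality in Theorem 2.4.} Assume $\delta_n<\infty$.
Fix $X_0=x$, and put $\xi_j=h(x,X_j)$ and $\Sigma_A=\sum_{j\in A}\xi_j$.
Centring and Jensen's inequality give $\|\Sigma_A\|_n\le3\|\Sigma_{[n]}\|_n$ for
$A\subset[n]$. There are $2^n$ such sets, whence
$$
\Big\|\sum_{j\le n}|\xi_j|\Big\|_n\le2\big\|\max_A|\Sigma_A|\big\|_n
\le12\|\Sigma_{[n]}\|_n .
$$
Let $q\le n$ and $k=\lfloor n/q\rfloor$. One term of the multinomial expansion gives
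$$
E\Big(\sum_{j\le n}|\xi_j|\Big)^{kq}\ge\frac{(kq)!}{(q!)^k}\|\xi_1\|_q^{kq}
\ge(k/e)^{kq}\|\xi_1\|_q^{kq}.
$$
Therefore $\|\Sigma_{[n]}\|_n\ge n\|\xi_1\|_q/(24eq)$, which is also a case of
Lata{\l}a's estimate \cite{Lat} up to the constant. It remains to take the $L^n$
norm in $x$. \hfill$\square$

\section{Upper bound.}

The next inequality is the main step of the paper. In its proof we condition on
a rare event and charge to each observation its share of the log-likelihood.
Observations with a small charge are controlled by $E|h|$. An observation with a
large charge $s$ is tested against a random subsample whose total charge is of
order $s$, and this brings in moments of order $s$ only.

For $L>0$ and integer $s$ put $N_s=\max(s,\lceil s/L\rceil)$.

{\bf Lemma 4.1.} \, {\it Let $L>0$ and $n\ge\max(m,1/L)$. Let $R\ge\max(2,m)$ be
a power of two with $e^{-R}\le L$. Put
$\Gamma=L^m\sup_{s\ge R}s^{-m}w(N_s,s)$. Then for every family
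$$
\PP\big(|U_n|>2e^{mR}E|h|+C_1\Gamma\big)\le e^{-Ln},
$$
where $C_1$ depends only on $m$.}

{\it Proof.} We may assume that $E|h|$ and $\Gamma$ are finite. Let ${\cal E}$ be
an event determined by $X_1,\dots,X_n$ with $\PP({\cal E})\ge e^{-Ln}$, and let
$\mu=\PP(\cdot\,|{\cal E})$. We shall find an event $G$ with $\mu(G)\ge1/2$ and
\begin{equation}\label{goal}
E_\mu[1_G|U_n|]\le e^{mR}E|h|+C\Gamma .
\end{equation}
The lemma follows on taking for ${\cal E}$ the event in its statement.

{\it Step 1. The charges.} Put
$$
f_j=\frac{\PP({\cal E}\,|X_1,\dots,X_j)}{\PP({\cal E}\,|X_1,\dots,X_{j-1})},
\qquad\ell_j=\ln f_j,
$$
with $f_j=1$ where the denominator vanishes. Each $f_j$ has integral one in
$x_j$, and $\mu$ has the density $\prod_jf_j$. Also $\sum_j\ell_j\le Ln$,
$\mu$-almost surely. For a fixed $A\subset[n]$ and a function $F\ge0$,
\begin{equation}\label{marg}
E_\mu\Big[F(X_A)\exp\Big(-\sum_{j\in A}\ell_j\Big)\Big]
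\le E\Big[F(X_A)\prod_{j\notin A}f_j\Big]=EF(X_A).
\end{equation}
The equality is obtained by integrating in the order $x_n,\dots,x_1$. In the
same way
$$
E_\mu\prod_je^{-\ell_j/2}\cosh(\ell_j/2)=E_\mu\prod_j\frac{1+f_j}{2f_j}
\le E\prod_j\frac{1+f_j}2=1 .
$$
Thus $E_\mu\prod_j\cosh(\ell_j/2)\le e^{Ln/2}$. Now $\ln\cosh(\ell/2)$ is of the
same order as $\min(\ell^2,|\ell|)$, and $Ln\ge1$. By Markov's inequality there
is an absolute $C_0\ge1$ such that
$$
G=\Big\{\sum_j\min(\ell_j^2,|\ell_j|)\le C_0Ln\Big\}
$$
has $\mu(G)\ge1/2$.

{\it Step 2. Small charges.} Order the indices by increasing $\ell_j$, breaking
ties by the index. Let $A_i$ be the set of predecessors of $i$. Then
\begin{equation}\label{split}
Z([n])=Z(\{j:\ell_j\le R\})+\sum_{i:\ \ell_i>R}W(i,A_i).
\end{equation}
Apply (\ref{marg}) to each summand of the first term. The $\mu$-expectation of
the norm of this term is then at most ${n\choose m}e^{mR}E|h|$.

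{\it Step 3. One large charge.} For $s=2R,4R,\dots$ put
$$F_{i,s}=G\cap\{s/2<\ell_i\le s\},\qquad\rho=\frac s{4C_0Ln}.$$
Fix $i,s$ for which $F=F_{i,s}$ is not empty. On $G$ at most $1/(2\rho)$ charges
exceed $s/2$. Hence $\rho\le1/2$, and on $F$
\begin{equation}\label{few}
(1-\rho)^{n-1-|A_i|}\ge1/2 .
\end{equation}
Let $B$ be the random subset of $A_i$ that retains each element independently
with probability $\rho$. Write $E_B$ for the average over this choice, and put
$\Lambda=\ell_i+\sum_{j\in B}\ell_j$. We have $W(i,A_i)=\rho^{1-m}E_BW(i,B)$. By
H\"older's inequality, with $\theta=1/(s-1)$,
\begin{equation}\label{holder}
E_\mu[1_F|W(i,A_i)|]\le\rho^{1-m}
\Big(E_\mu1_FE_B|W(i,B)|^se^{-\Lambda}\Big)^{1/s}
\Big(E_\mu1_FE_Be^{\theta\Lambda}\Big)^{1-1/s}.
\end{equation}

Consider the first factor. By (\ref{few}), on $F$ the probability that $B$
equals a given set $A\subset[n]\setminus\{i\}$ is at most
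$2\rho^{|A|}(1-\rho)^{n-1-|A|}$. This bound does not depend on the sample. We
may therefore apply (\ref{marg}) to each $A\cup\{i\}$ separately, and get
$$
E_\mu1_FE_B|W(i,B)|^se^{-\Lambda}\le2E\,w(\nu,s)^s ,
$$
where $\nu$ is binomial with parameters $n-1$ and $\rho$. Since $\rho n\le N_s$,
we have $Ee^\nu\le e^{2N_s}$. Since $s\le N_s$, this gives
$Ee^{s\nu/N_s}\le e^{2s}$. By (\ref{w2}) the first factor is at most
$Cw(N_s,s)$.

Consider the second factor. On $F$ we have $\theta\ell_j\le2$ for $j=i$ and for
$j\in A_i$. For these $j$,
$$e^{\theta\ell_j}-1\le\theta\ell_j+C\theta\min(\ell_j^2,|\ell_j|).$$
The charges outside $A_i$ are positive, so $\sum_{j\in A_i}\ell_j\le Ln$. Hence
on $F$
$$
E_Be^{\theta\Lambda}\le e^2\exp\Big(\rho\sum_{j\in A_i}(e^{\theta\ell_j}-1)\Big)
\le e^2\exp(C\rho\theta Ln)\le C .
$$
The second factor is thus at most $C\mu(F)^{1-1/s}\le C(\mu(F)+e^{-s})$.

{\it Step 4. Summation.} We have $w(N_s,s)\le\Gamma(s/L)^m$ and
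$\rho^{1-m}\le C(Ln/s)^{m-1}$. So (\ref{holder}) yields
$$
{n\choose m}^{-1}E_\mu[1_{F_{i,s}}|W(i,A_i)|]\le
\frac{C\Gamma}{Ln}\,s\,\big(\mu(F_{i,s})+e^{-s}\big).
$$
By the definition of $G$, $\sum_{i,s}s\,\mu(F_{i,s})\le2C_0Ln$. Also
$\sum_{i,s}se^{-s}\le Cne^{-R}\le CLn$. Together with (\ref{split}) and Step 2
this proves (\ref{goal}). \hfill$\square$

Suppose that (C1) holds. Then $E|h|<\infty$ by (\ref{w1}). Put
$$
\Delta(L)=2C_1L^m\limsup_{s\to\infty}s^{-m}w(N_s,s).
$$
By (\ref{w1}) and (\ref{w2}),
\begin{equation}\label{Delta}
\Delta(L)\le C\max(L,L^m)\limsup_n\delta_n .
\end{equation}
Lemma 4.1 with a large $R$ shows that for each $L$ there is $a$ with
$\PP(|U_n|>a)\le e^{-Ln}$ for all large $n$. In view of (\ref{change}),
\begin{equation}\label{finite}
\sup\{|\la h_t,f^{\otimes m}\ra|:\ t\in T,\ f\ \mbox{a bounded density},\
K(f)\le L\}<\infty .
\end{equation}

Fix an increasing sequence ${\cal A}_j$ of finite partitions that generates the
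Borel sets of $S$. Let $h_t^j$ be the conditional expectation of $h_t$ given the
cells of ${\cal A}_j$ that contain its arguments, set to zero on null cells. Put
$\theta^j(Q)=(\int h^j_t\,dQ^m)_{t\in T}$.

{\bf Lemma 4.2.} \, {\it Let a regular family satisfy {\rm (C1)}, and let
$L,\eta>0$. Then for all large $j$
$$
\limsup_{n\to\infty}n^{-1}\ln\PP\big(|U_n-\theta^j(P_n)|>\Delta(L)+\eta\big)\le-L.
$$}

{\it Proof.} The sum $W(0,[k])$ built from $h^j$ is a conditional expectation of
the sum built from $h$. So for any subfamily of $h-h^j$ the quantity $\Gamma$ of
Lemma 4.1 is at most twice its value $\Gamma_h$ for $h$, whatever $j$ is. First
choose $R$ so large that $2C_1\Gamma_h\le\Delta(L)+\eta/4$. Next split $T$ into
finitely many parts $T_b$ with mean oscillation at most
$\eta'=\eta e^{-mR}/24$. Apply the martingale convergence theorem to one kernel
from each part. For all large $j$ we obtain
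$$E\sup_{t\in T_b}|h_t-h_t^j|\le3\eta'\qquad\mbox{for every }b .$$
Let $U_n^j$ be the $U$-statistic with kernels $h^j$. Lemma 4.1, applied to each
part, bounds $\PP(|U_n-U_n^j|>\Delta(L)+\eta/2)$ by $e^{-Ln}$ times the number of
parts. Finally $|h^j|$ is bounded, so $|U_n^j-\theta^j(P_n)|=O(1/n)$ uniformly
in the sample. \hfill$\square$

Let $f$ be the density that is constant on the cells of ${\cal A}_j$ and gives
them the same masses as $P_n$. Then $\theta_t^j(P_n)=\la h_t,f^{\otimes m}\ra$. By
the method of types \cite[Section 2.1]{DZ},
$\PP(K(f)>L)\le(n+1)^{|{\cal A}_j|}e^{-Ln}$. Lemma 4.2 therefore gives the
counterpart of (\ref{lower}):
\begin{equation}\label{upper}
a>\Phi(L)+\Delta(L)\quad\Longrightarrow\quad\underline I(a)\ge L .
\end{equation}

{\it Proof of Theorem 2.3(a).} Under (C2) we have $\Delta\equiv0$ by
(\ref{Delta}). Lemma 4.2 gives, for each $\eta>0$,
\begin{equation}\label{good}
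\lim_{j\to\infty}\limsup_{n\to\infty}n^{-1}\ln\PP(|U_n-\theta^j(P_n)|>\eta)=-\infty .
\end{equation}
Fix $L$. By (\ref{change}) there is $j_0$ such that
$Q^n(|U_n-\theta^j(P_n)|>\eta)\to0$ for all $j\ge j_0$ and all $Q$ with
$K(Q)\le L$. Under $Q$ we also have $\theta^j(P_n)\to\theta^j(Q)$. Hence
$|\theta^j(Q)-\theta^{j'}(Q)|\le2\eta$ for $j,j'\ge j_0$. So $\theta^j$
converges, uniformly on each set $\{K\le L\}$, to a limit $\Theta$, and
$U_n\to\Theta(Q)$ in $Q$-probability. If $h_t\in L^1(Q^m)$, the law of large
numbers identifies $\Theta_t(Q)$.

We may refine the topology of $S$, keeping it Polish and keeping its Borel sets,
so that all cells become open and closed \cite[Section 13]{Kec}. An LDP for the
refined topology implies the one stated. The maps
$Q\mapsto(Q,\sup_t\theta^j_t(Q))$ are now continuous. We use the extended
contraction principle \cite[Theorem 4.2.23]{DZ}: an LDP with a good rate function
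is transferred by a map that is a limit of continuous maps, uniformly on level
sets, provided the approximations are exponentially good in the sense of
(\ref{good}). Applied to Sanov's theorem, it gives the assertion.
\hfill$\square$

{\it Proof of the first inequality in Theorem 2.4.} The moment $E|W(0,[n])|^n$
is at most the sum of
$$E\prod_{k=1}^n|h|(X_0,X_{J_k})$$
over all sequences $J_1,\dots,J_n$ of ordered $(m-1)$-tuples of distinct indices
from $[n]$. Let $d_i\le n$ be the number of tuples that contain $i$. Then
$\sum_id_i=q$, where $q=(m-1)n$. Integrate the variables in the order of
increasing $d_i$, with $X_0$ last. For $X_i$ use H\"older's inequality with $d_i$
equal exponents, and for $X_0$ use it with $n$ equal exponents. By symmetry of
$h$, each factor turns into one of the mixed norms that define $\kappa_n$. So the
expectation is at most
$$
\prod_{k=1}^n\Big(n\kappa_n\prod_{i\in J_k}d_i\Big)=(n\kappa_n)^n\prod_id_i^{d_i}
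\le(n\kappa_n)^ne^q\prod_id_i!\,.
$$
At most $q!/\prod_id_i!$ sequences have a given vector $(d_i)$, and there are at
most $2^{q+n}$ such vectors. Hence
$E|W(0,[n])|^n\le(n\kappa_n)^ne^q2^{q+n}q!\le(C\kappa_nn^m)^n$. \hfill$\square$

If $\kappa_n\to0$, then the single kernel $|h|$ also satisfies (C2). Its
$U$-statistic then has a finite limit under each $Q$ with $K(Q)<\infty$, so that
$|h|\in L^1(Q^m)$. In this case, which includes all single kernels of degree two
satisfying (C2), $\Theta(Q)$ is always the ordinary integral.

{\it Proof of Theorem 2.5.} Put $n_k=10^{4k}$ and $M_k=2^{12000n_k}$ for
$k\ge1$. An observation consists of a label $\nu$ and an independent family of
independent symmetric signs $(\sigma_l)$, one for each possible label. There are
$M_k$ labels of level $k$. Each has probability $e^{-n_k}/M_k$ and weight
$\omega=n_k$. One further label has weight zero and carries the remaining
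probability, which exceeds $0.99$. Put
$$
g(x,y)=\omega(x)\,\sigma_{\nu(x)}(y),\qquad h(x,y)=g(x,y)+g(y,x).
$$
The kernel is centred. Also $Ee^{\omega/2}\le2$, so $Ee^{|h|/2}\le4$.

Let $n=n_k$. Suppose that $X_1$ has a label of level $k$, and that all other
observations have weight zero and $\sigma_{\nu(X_1)}=1$. Then $U_n=2$. Hence
$\PP(U_n=2)\ge e^{-n}(0.49)^n\ge e^{-2n}$.

Let $n=2000n_k$, so that $n_{k+1}=5n$. Denote by $b_l$ the total weight of the
observations with label $l$. A level above $k$ occurs with probability at most
$2ne^{-5n}$. By Chebyshev's inequality $\PP(\sum_lb_l>10n)\le2^ne^{-5n}$. For
$j\le k$, the probability that $b_l>n/1000$ for some label of level $j$ is at most
$$M_j\,2^nM_j^{-n/(1000n_j)}\le2^nM_j^{-n/(2000n_j)}=2^{-5n}.$$
Outside these events $\sum_lb_l^2\le n^2/100$. Given the labels,
${n\choose2}U_n$ is a linear form in the independent signs $\sigma_l(X_i)$, with
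coefficients between $0$ and $b_l$. By Hoeffding's inequality it exceeds $n^2/4$
with probability at most $\exp(-100n/32)$. Thus $\PP(U_n>1)\le e^{-3n}$ for large
$k$.

These two bounds give the stated inequalities. Under an LDP, the first would
make the rate at the point $2$ at most $2$, and the second would make it at least
$3$. \hfill$\square$

\section{Degenerate Kolmogorov-Smirnov-type statistics}

In this section the family is regular, centred, of rank $r$, and satisfies (C1).
By (\ref{lower}) and (\ref{upper}), it remains to study $\Phi(L)$ and $\Delta(L)$
as $L\to0$.

{\bf Lemma 5.1.} \, {\it We have $\lambda<\infty$ and
$\Phi(L)={m\choose r}\lambda(2L)^{r/2}+o(L^{r/2})$.}

{\it Proof.} Let ${\cal B}$ be the set of bounded $u$ with
$\int|u|\ln(e+|u|)\,dP\le1$. We claim that
\begin{equation}\label{multi}
|\la h_t,u_1\otimes\dots\otimes u_m\ra|\le C_h,\qquad t\in T,\ u_i\in{\cal B}.
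\end{equation}
It is enough to consider $u_i\ge0$. By polarization,
$$
m!\,\la h_t,u_1\otimes\dots\otimes u_m\ra=\sum_{F\subset[m]}(-1)^{m-|F|}
\Big\la h_t,\Big(1+\sum_{i\in F}u_i\Big)^{\otimes m}\Big\ra .
$$
Each function $1+\sum_{i\in F}u_i$ has integral in $[1,m+1]$, and after
normalization its information is at most $C$. So (\ref{multi}) follows from
(\ref{finite}). The set ${\cal B}$ contains all bounded $u$ with
$\|u\|_2\le1/2$, including the constant $1/2$. Hence $\lambda<\infty$.

For any bounded density $f$,
\begin{equation}\label{expand}
\la h_t,f^{\otimes m}\ra=\sum_{k=r}^m{m\choose k}
\la h_t,(f-1)^{\otimes k}\otimes1^{\otimes(m-k)}\ra .
\end{equation}
Let $K(f)\le L\le1$. Put $\psi(x)=x\ln x-x+1$ and
$$u={\rm sign}(f-1)\sqrt{2\psi(f)},\qquad v=f-1-u .$$
Then $\|u\|_2^2=2K(f)\le2L$. Also $|v|\ln(e+|v|)\le C\psi(f)$, as one sees from
the behaviour of both sides near $f=1$ and as $f\to\infty$. Since
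$\ln(e+xy)\le2\ln(e+x)\ln(e+y)$, we get $v\in CL\ln(e/L)\,{\cal B}$. Substitute
$f-1=u+v$ into (\ref{expand}). By (\ref{multi}),
$$
\la h_t,f^{\otimes m}\ra\le{m\choose r}\lambda(2L)^{r/2}+C_hL^{(r+1)/2}\ln(e/L).
$$

For the reverse inequality fix $t$ and a bounded $u$ with $\|u\|_2\le1$. Since
$h_t^{(r-1)}=0$, centring $u$ does not change $\la h_t^{(r)},u^{\otimes r}\ra$.
So we may assume $\int u\,dP=0$. For $\eta\in(0,1)$ and small $L$, the density
$f=1+(1-\eta)\sqrt{2L}\,u$ has $K(f)\le L$. Insert it into (\ref{expand}), let
$L\to0$, and optimize over $t,u,\eta$. \hfill$\square$

{\it Proof of Theorem 2.1.} Clearly (ii) implies (i). Lemma 3.1 shows that (i)
implies (iii) and the moment bound. Assume (iii), and that the family is not
zero. For the family $\{\pm h_t\}$, Lemma 5.1 and (\ref{Delta}) give
$\Phi(L)+\Delta(L)\to0$ as $L\to0$. Now (ii) follows from (\ref{upper}).
\hfill$\square$

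For $r\ge2$ the bound (\ref{Delta}) is too crude. Degeneracy improves it.

{\bf Lemma 5.2.} \, {\it If the family is Euclidean and $r\ge2$, then for $L\le1$
$$\Delta(L)\le C_hL^{(r+1)/2}\ln^{m-1}(e/L).$$}

{\it Proof.} Fix $L$, let $s$ be large, and put $N=N_s$. For disjoint sets of
positive indices $A_1,\dots,A_j$, where $j\le m-1$, write
$$
Y_j(A_1,\dots,A_j)=\sum_{i_1\in A_1,\dots,i_j\in A_j}
h^{(j+1)}(X_0,X_{i_1},\dots,X_{i_j}).
$$

{\it Step 1. Small blocks.} By inclusion-exclusion, $Y_{m-1}(B_1,\dots,B_{m-1})$
is a signed sum of the variables $W(0,\bigcup_{l\in F}B_l)$, $F\subset[m-1]$. If
all $|B_l|\le s$, its $L^s$ norm is at most $C_hs^m$, by (\ref{w1}) and
(\ref{w2}). Take $|B_l|=s$ for $l>j$ and integrate over these blocks. This gives
\begin{equation}\label{small}
\|Y_j(B_1,\dots,B_j)\|_s\le C_hs^{j+1},\qquad|B_1|,\dots,|B_j|\le s .
\end{equation}

{\it Step 2. Symmetrization.} Let $k\le N$, and colour $[k]$ at random with $m-1$
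colours. Then $W(0,[k])$ is a constant multiple of the average of $Y_{m-1}$ over
the colour classes $A_1,\dots,A_{m-1}$. In each class write
$\sum_i\delta_{X_i}=|A_l|P+\sum_i(\delta_{X_i}-P)$, with $\delta_x$ the unit mass
at $x$, and expand the product. A term with $j$ centred factors involves only
$h^{(j+1)}$, so it vanishes for $j<r-1$. Symmetrizing the other terms one block
at a time, we obtain
\begin{equation}\label{symm}
w(N,s)\le C\sum_{j=r-1}^{m-1}N^{m-1-j}\max_{|A_1|,\dots,|A_j|\le N}\|V\|_s .
\end{equation}
Here $V=(V_t)$ is the sum $Y_j(A_1,\dots,A_j)$ with each term multiplied by
$\varepsilon_{i_1}\cdots\varepsilon_{i_j}$, and the $\varepsilon_i$ are
independent symmetric signs.

{\it Step 3. Passing from large blocks to small ones.} Put $b=\ln(eN/s)$ and
$q=\lceil s/b\rceil$. For large $s$, a set of at most $N$ elements has at most
$(eN/q)^q\le(be^b)^{2s/b}\le e^{4s}$ subsets of size at most $q$.

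Take at most $N$ real numbers $a_i$, and let
$M=\max_{|B|\le q}|\sum_{i\in B}a_i|$. The $q$ largest of the $|a_i|$ have sum at
most $2M$, and each of the others is at most $2M/q$. Khinchin's inequality for
the latter gives
$$
\Big\|\sum_i\varepsilon_ia_i\Big\|_s\le\frac{4\sqrt{sN}}q\,M
\le4b\sqrt{N/s}\,\Big(\sum_{|B|\le q}\Big|\sum_{i\in B}a_i\Big|^s\Big)^{1/s}.
$$
Fix the sample and use this inequality in each block in turn. For every $t$,
\begin{equation}\label{chaos}
E_\varepsilon|V_t|^s\le\big(4b\sqrt{N/s}\big)^{js}
\sum_{B_l\subset A_l,\ |B_l|\le q}|Y_j(B_1,\dots,B_j)|^s .
\end{equation}

{\it Step 4. The supremum.} Let $Q$ be the average, over
$A_1\times\dots\times A_j$, of the measures
$\delta_{X_0}\otimes\delta_{X_{i_1}}\otimes\dots\otimes\delta_{X_{i_j}}\otimes
P^{m-1-j}$. Then $|V_t-V_{t'}|\le N^j\int|h_t-h_{t'}|\,dQ$ and
$\|\int H\,dQ\|_s\le\|H\|_s$. Given the sample, replace $T$ by the net that
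corresponds to $\eta=N^{-m}(1+\|H\|_s)^{-1}$. The error has $L^s$ norm at most
one, and the net has at most $A_0\eta^{-v}=e^{o(s)}$ points. Sum (\ref{chaos})
over the net, take expectations, and use (\ref{small}). For large $s$ we get
$$\|V\|_s\le C_h\big(b\sqrt{N/s}\big)^js^{j+1}.$$
By (\ref{symm}),
$$s^{-m}w(N,s)\le C_h\,b^{m-1}(N/s)^{m-1-(r-1)/2}.$$
Since $N/s\to1/L$ as $s\to\infty$, the lemma follows. \hfill$\square$

{\it Proof of Theorem 2.2.} In each of the three cases $\Delta(L)=o(L^{r/2})$.
This follows from (\ref{Delta}) if $r=1$ or if (C2) holds, and from Lemma 5.2
otherwise. Take $L=ca^{2/r}$. By Lemma 5.1, both $\Phi(L)$ and
$\Phi(L)+\Delta(L)$ equal $a\big({m\choose r}\lambda(2c)^{r/2}+o(1)\big)$ as
$a\to0$. If $c$ is less than the right-hand side of (\ref{local}), apply
(\ref{upper}). If it is greater, apply (\ref{lower}). \hfill$\square$

\section{Statistical applications}

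1. {\it A weighted Kolmogorov test of uniformity on the circle.} Let $P$ be
uniform on a circle of length one, and let $d(x,y)$ be the arc distance. Denote
by $G_n$ the $U$-empirical distribution function of the distances $d(X_i,X_j)$.
For $\beta\ge0$ put $\omega(t)=\ln^\beta(1/t)$ and
$$
D_n^\beta=\sup_{0<t\le1/2}\omega(t)\,|G_n(t)-2t| .
$$
The kernels are $\pm\omega(t)(1\{d\le t\}-2t)$, with $t$ rational. Their variance
function vanishes identically, and for $\beta>0$ the family is unbounded. It is a
Vapnik-Chervonenkis subgraph family. It is also regular: away from $t=0$ use
monotonicity, and near $t=0$ use the integrability of $\omega(d)$.

We have $|h|\le\omega(d)+C_h$, and $|h|\ge\omega(d)/2$ when $d<1/4$. The law of
$d(x,X_1)$ does not depend on $x$, and $\|\omega(d)\|_q$ is of order $q^\beta$.
Hence $\kappa_n=O(n^{-1}+n^{\beta-2})$. For $\beta<2$ the full LDP holds. For
$\beta=2$ condition (C1) holds. For $\beta>2$ the necessary condition
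$\|h\|_p=O(p^2)$ fails, and $\PP(D_n^\beta>a)$ is exponentially small for no $a$.
The critical weight is thus the square of the logarithmic weight that is critical
for the ordinary Kolmogorov statistic \cite{GS}.

The kernels define convolution operators with the eigenvalues
$\pm\omega(t)\sin(2\pi kt)/(\pi k)$, $k\ge1$. Since $|\sin kx|\le k|\sin x|$,
Theorem 2.2 gives for $\beta\le2$
$$
\underline I(a)\sim\overline I(a)\sim
\frac{\pi a}{2\sup_t\omega(t)\sin2\pi t},\qquad a\to0 .
$$

2. {\it The distance covariance test of independence} \cite{SRB}. Let
$X_i=(\xi_i,\zeta_i)$ have independent non-constant components with values in
Euclidean spaces. The unbiased estimator of the squared distance covariance has
degree four. Its kernel is the symmetrization of $\frac14\alpha(\xi)\alpha(\zeta)$,
see \cite{BD}, where
$$\alpha(\xi)=|\xi_1-\xi_2|+|\xi_3-\xi_4|-|\xi_1-\xi_3|-|\xi_2-\xi_4| .$$
The triangle inequality gives $|\alpha(\xi)|\le2|\xi_2-\xi_3|$ and
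$|\alpha(\zeta)|\le2|\zeta_1-\zeta_4|$. So $|h|\le C\sum_{i<j}R_iR_j$ with
$R_i=|\xi_i|+|\zeta_i|$. By Theorem 2.4, (C1) holds if $R_1$ satisfies
Cram\'er's condition, and (C2) holds if $R_1$ has all exponential moments.

The rank is two, and $6h^{(2)}=k_\xi\otimes k_\zeta$. Here $k_\xi$ is the
positive semidefinite kernel
$$k_\xi(x,x')=E|x-\xi_1|+E|x'-\xi_1|-|x-x'|-E|\xi_1-\xi_2|,$$
and $k_\zeta$ is defined in the same way. If $\lambda_\xi,\lambda_\zeta$ are their
largest eigenvalues, then under (C1)
$$
\underline I(a)\sim\overline I(a)\sim\frac a{2\lambda_\xi\lambda_\zeta},\qquad a\to0 .
$$
This covers the exponential margins mentioned in the Introduction.

\section{Calculation of local Bahadur efficiency}

Let the family satisfy the conditions of Theorem 2.2 with $\lambda>0$. Suppose
that $D_n\to b(\theta)>0$ in probability under an alternative $Q_\theta$, and that
$b(\theta)\to0$ as $\theta\to0$. Let $\Pi_n$ be the level attained by $D_n$, see
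\cite{Bah}. For each small $\eta>0$, with probability tending to one,
$$
\underline I(b(\theta)-\eta)-\eta\le-n^{-1}\ln\Pi_n\le\overline I(b(\theta)+\eta)+\eta .
$$
By (\ref{local}), the lower and upper exact slopes therefore have the same
principal part,
$$
c(\theta)\sim\left[b(\theta)\Big/{m\choose r}\lambda\right]^{2/r}.
$$
For a single kernel no hypothesis is lost here. If (C1) fails, the lower slope of
the two-sided test is zero at every alternative under which $U_n$ has a finite
limit.

Let $Q_\theta$ have the density $1+\theta u_\theta$, where $u_\theta$ converges
uniformly to a bounded $u\ne0$. By regularity, the law of large numbers holds
under $Q_\theta$ uniformly in $t$. By (\ref{multi}) and (\ref{expand}),
$$b(\theta)={m\choose r}\theta^r\Big(\sup_t\la h_t^{(r)},u^{\otimes r}\ra+o(1)\Big).$$
Also $2K(Q_\theta)\sim\theta^2\|u\|_2^2$. If the supremum is positive, the local
Bahadur efficiency for the simple hypothesis $P$ equals
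$$
\left(\frac{\sup_t\la h_t^{(r)},u^{\otimes r}\ra}{\lambda\|u\|_2^r}\right)^{2/r}.
$$

Take, for instance, the statistic $D_n^\beta$ with $\beta\le2$ and the von Mises
alternative with density proportional to $\exp(\theta\cos2\pi kx)$. The
efficiency is
$$
\frac{\sup_t\omega(t)|\sin2\pi kt|}{k\,\sup_t\omega(t)\sin2\pi t}.
$$
For $k=1$ all these tests are locally optimal. For $k\ge2$ the unweighted test has
efficiency $1/k$, and every weight with $0<\beta\le2$ does better. For $\beta>2$
the lower slope drops to zero.

\end{document}
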